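\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\def\eps{\varepsilon}
\def\C{{\mathbb{C}}}
\def\R{{\mathbb{R}}}
\def\Z{{\mathbb{Z}}}
\def\d{\,{\mathrm{d}}}
\renewcommand{\Im}{\mathrm{Im}\,}
\renewcommand{\Re}{\mathrm{Re}\,}
\DeclareMathOperator{\dist}{dist}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title[Sampling constants in model spaces]{Sampling constants in model spaces
by gluing two subharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46E22, 42C15, 30J05}
\keywords{Model space, dominating set, sampling constant, harmonic measure}

\begin{document}

\begin{abstract}
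We give a short proof of the Hartmann--Jaming--Kellay estimate for the sampling
constant of a $(\gamma,a)$--relatively dense set in a model space, and improve it
from $\exp(Ca^2\gamma^{-1}\ln\gamma^{-1})$ to $\exp(Ca(1-\gamma)/\gamma)$.
The main step is to glue two subharmonic functions between two level sets of the
inner function. It also proves Volberg's characterization of dominating sets, with
an explicit constant. The theorem of Hartmann, Jaming and Kellay further asserts
that every dominating set is relatively dense. We show that this assertion is false
in general, and we determine exactly the meromorphic inner functions for which it
is true.
\end{abstract}

\maketitle

\section{Introduction}

When a signal is observed only on a set $\Gamma\subset\R$, one would like to know
how much of its energy can go unnoticed. The set $\Gamma$ is called
\emph{dominating} for a subspace of $L^p(\R)$ if
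\begin{equation}\label{eq:dom}
\int_\R|f(x)|^p\d x\le C\int_\Gamma|f(x)|^p\d x
\end{equation}
for all $f$ in the subspace. The best constant $C=C(\Gamma)$ is its
\emph{sampling constant}.

For band-limited signals, that is, in the Paley--Wiener spaces, the work of Panejah
\cite{Pa}, Kacnel'son \cite{Kac} and Logvinenko--Sereda \cite{LS} shows that
$\Gamma$ is dominating exactly when it fills a fixed proportion $\gamma$ of all
intervals of some fixed length. Kovrijkine \cite{Ko} proved that $C(\Gamma)$ then
grows at most polynomially in $1/\gamma$.

Up to a unimodular factor, Paley--Wiener spaces are the model spaces $K^p_\Theta$
of the exponential inner functions. For an arbitrary inner function $\Theta$,
Volberg \cite{V} described the dominating sets by means of harmonic measure.
Dyakonov \cite{Dy} related the classical density condition to the boundedness of
$\Theta'$. For meromorphic $\Theta$, Hartmann, Jaming and Kellay \cite{HJK}
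introduced a density condition adapted to $\Theta$, with a proportion $\gamma$ and
an amplification factor $a$. Their main result \cite[Theorem 2.3]{HJK} states that
this condition, Volberg's condition and \eqref{eq:dom} are equivalent, and that
\begin{equation}\label{eq:HJK}
C(\Gamma)\le\exp\Big(C(\Theta,p,\eps)\frac{a^2}{\gamma}\ln\frac1\gamma\Big).
\end{equation}
Their proof, the only one we know of, quotes Volberg's theorem. It obtains
\eqref{eq:HJK} from Baranov's Bernstein inequalities of all orders \cite{B}, a
reverse Carleson embedding theorem \cite{BFGHR}, a family of auxiliary dominating
sets, a selection of good intervals and good points, and a Remez inequality.

The purpose of this note is to give a proof that uses none of these tools, not even
Volberg's theorem. One part of the statement has to be corrected: \emph{the density
condition is not necessary in general}, as a single Blaschke factor shows. We prove
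its necessity for every $\Theta$ for which it is true, and we describe these
functions geometrically. All the other assertions are proved in full generality,
with a better bound than \eqref{eq:HJK}.

Let us describe the argument. By duality, $\|f\|_p^p$ is an integral
$\int_\R G/\Theta$ with $G\in H^1$. The function $-\Re(G/\Theta)$ is harmonic away
from the zeros of $\Theta$. After adding a weighted multiple of $|\Theta G|$, we can
cut out the region where $\Theta$ is small by taking a maximum with a second
subharmonic function. The result is subharmonic in the whole half-plane, so its
integral over $\R$ is nonnegative, and this gives \eqref{eq:dom}. Besides basic
function theory, we use only the theorem of M.~Riesz and the Hardy--Littlewood
maximal theorem.

Several ingredients are borrowed. Necessity is obtained by testing on reproducing
kernels, as in \cite{HJK}. Our weight is the modulus of Carleman's classical
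quenching function, and it plays the role that the two-constants inequality has in
\cite{HJ,Dy,HJK}. The gluing replaces the classical device of moving
$\int G/\Theta$ to a Carleson contour \cite[Chapter VIII]{Ga}. The idea of avoiding
such contours through duality and subharmonicity goes back to Wolff's proof of the
corona theorem; see \cite[Chapter VIII]{Ga} and \cite{TW}.
\medskip

Section \ref{sec:main} contains the statements and the counterexamples. The
necessary conditions are treated in Section \ref{sec:nec}. Section \ref{sec:back}
provides two lemmas, from which sufficiency and the estimates follow in Section
\ref{sec:suff}. We write $C(\ldots)$ for a constant depending only on the listed
parameters. All references to \cite{HJK} are to the arXiv text; we have not
compared it with the journal version.

\section{Notation and statement of the main result}\label{sec:main}

Let $1<p<\infty$ and $q=p/(p-1)$. The model space of an inner function $\Theta$ in
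the upper half-plane $\C_+$ is $K^p_\Theta=H^p\cap\Theta\overline{H^p}$. Unless
stated otherwise, $\Theta$ is nonconstant and meromorphic in $\C$. We fix
$\eps\in(0,1)$ and put
\[
L=L(\Theta,\eps)=\{z\in\C_+:|\Theta(z)|<\eps\},\qquad
d(x)=\dist(x,L)>0\quad(x\in\R).
\]
As in \cite{HJK}, we also fix a \emph{Baranov sequence}. This is a partition of
$\R$ into intervals $I_n=[s_n,s_{n+1})$, $n\in\Z$, such that
$\int_{I_n}d(x)^{-1}\d x$ equals a given constant $c>0$. All we need is that
\begin{equation}\label{eq:alpha}
\alpha^{-1}d(x)\le|I_n|\le\alpha\,d(x),\qquad x\in I_n.
\end{equation}
Since $d$ is $1$-Lipschitz, $\ln d$ varies by at most $c$ on $I_n$, so
\eqref{eq:alpha} holds with $\alpha=e^c\max(c,1/c)$.

If $I$ is an interval, $I^a$ is the concentric interval of length $a|I|$. For
$z=x+iy\in\C_+$, the \emph{shadow} of $z$ and the harmonic measure at $z$ are
\[
J_z=(x-y,x+y),\qquad
\omega_z(\Gamma)=\frac1\pi\int_\Gamma\frac{y}{|t-z|^2}\d t .
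\]

\begin{definition}
Let $0<\gamma<1$ and $a\ge1$. Following \cite{HJK}, a measurable set $\Gamma$ is
\emph{$(\gamma,a)$--relatively dense} if $|\Gamma\cap I_n^a|\ge\gamma|I_n^a|$ for
all $n\in\Z$.

We say that $L$ has \emph{thick shadows} if there is $A\ge1$ such that, for all
$x\in\R$,
\[
|S_A(x)|\ge\frac{d(x)}A,\qquad\text{where}\quad
S_A(x)=\bigcup\big\{J_z:\ z\in L,\ |z-x|\le A\,d(x)\big\}.
\]
\end{definition}

\begin{theorem}\label{thm}
Let $1<p<\infty$ and let $\Theta$ be a nonconstant meromorphic inner function. For
a measurable set $\Gamma\subset\R$, consider the conditions
\begin{itemize}
\item[(i)] $\Gamma$ is $(\gamma,a)$--relatively dense for some $\gamma\in(0,1)$
and $a\ge1$;
\item[(ii)] $\inf_{z\in\C_+}\big(\omega_z(\Gamma)+|\Theta(z)|\big)>0$;
\item[(iii)] $\Gamma$ is dominating for $K^p_\Theta$;
\item[(iv)] there are $\beta>0$ and $b\ge1$ such that
$|\Gamma\cap J_z^b|\ge\beta|J_z^b|$ for all $z\in L$.
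\end{itemize}
Then {\rm(ii)}, {\rm(iii)} and {\rm(iv)} are equivalent. They follow from
{\rm(i)}, and in that case
\begin{equation}\label{eq:main}
C(\Gamma)\le\exp\Big(C(p,\eps,\alpha)\,\frac{a(1-\gamma)}{\gamma}\Big).
\end{equation}
The four conditions are equivalent for every $\Gamma$ if and only if $L$ has thick
shadows.
\end{theorem}

Conditions (i)--(iii) are those of \cite{HJK}, and the equivalence of (ii) and
(iii) is Volberg's theorem. Since $1-\gamma\le\ln(1/\gamma)$, the bound
\eqref{eq:main} implies \eqref{eq:HJK} in the whole range of the parameters,
including $\gamma\to1$, where both bounds tend to $1$. Its constant does not depend
on $\Theta$.

We also recover the polynomial bound of \cite[Corollary 2.4]{HJK}. Its proof is the
only place where we use a Remez inequality, and Theorem \ref{thm} does not depend
on it.

\begin{corollary}\label{cor}
If $\Gamma$ is $(\gamma,1)$--relatively dense, then
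$C(\Gamma)\le(1/\gamma)^{C(p,\eps,\alpha)}$.
\end{corollary}

\begin{remark}[(iii) does not imply (i)]
Let $\Theta(z)=(z-i)/(z+i)$. Then $K^p_\Theta$ is spanned by $1/(z+i)$, so $[0,1]$
is dominating. But $L$ is bounded, so $|I_n|\to\infty$ and no set of finite measure
satisfies (i).

Excluding finite Blaschke products does not help. Let $\Theta$ be the Blaschke
product with zeros $\lambda_k=2^k+i$, $k\ge1$, and let
$\rho=\min_k|z-\overline{\lambda_k}|$. For every $k$ other than one minimizing
index we have $|z-\overline{\lambda_k}|\ge2^{k-2}$. Hence
\[
1-|\Theta(z)|^2\le\sum_k\frac{4\,\Im z}{|z-\overline{\lambda_k}|^2}
\le\frac4\rho+4\sum_k\min\Big(\frac1\rho,2^{2-k}\Big),
\]
which tends to $0$ as $\rho\to\infty$. So $\rho$ is bounded on $L$, say by $r$, and
$\Gamma=\bigcup_k[2^k-2r,2^k+2r]$ satisfies (iv). It does not satisfy (i), because
$|\Gamma\cap[-T,T]|=O(\ln T)$ while $|I_n|$ is comparable to $|s_n|$ as
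$n\to-\infty$.

The gap in \cite[Section 3]{HJK} is the use of the inequality
$\Im z\ge|I_n|/\alpha$ for a point $z\in L$ whose distance to the center of $I_n$
is comparable to $|I_n|$. Such a point may be much closer to $\R$ than to $I_n$.
\end{remark}

\begin{remark}
If points $z$ satisfying that inequality exist for all $n$, then $L$ clearly has
thick shadows. It also has thick shadows whenever it is connected and unbounded.
Indeed, take a path in $L$ that starts at distance less than $2d(x)$ from $x$, and
stop it when it first reaches distance $4d(x)$. Either its projection on $\R$ has
length at least $d(x)$, or one of its endpoints has height at least $d(x)$. In both
cases $|S_4(x)|\ge d(x)$.
\end{remark}

\section{Proof of the necessary conditions in Theorem \ref{thm}}\label{sec:nec}

We begin with two elementary observations. First, if a bounded set $W$ is a union
of open intervals $J$, each with $|\Gamma\cap J|\ge\beta|J|$, then
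\begin{equation}\label{eq:cover}
|\Gamma\cap W|\ge\frac\beta2|W|.
\end{equation}
Indeed, any compact subset of $W$ is covered by finitely many of these intervals,
and in a minimal such cover no point belongs to three of them. Second, if $W$ is a
bounded interval containing $J_z$, then $|t-z|\le|W|$ for $t\in W$, so that
\begin{equation}\label{eq:poisson}
\omega_z(\Gamma)\ge\frac{\Im z}{\pi|W|}\cdot\frac{|\Gamma\cap W|}{|W|}.
\end{equation}

\subsection{(iii) implies (iv), and (iv) implies (ii)}
For $z=x+iy\in L$, the kernel
$k_z(t)=(1-\overline{\Theta(z)}\Theta(t))/(t-\bar z)$ belongs to $K^p_\Theta$. On
$\R$, the modulus of its numerator lies between $1-\eps$ and $2$. Thus (iii) gives
\[
\int_\Gamma\frac{\d t}{|t-z|^p}
\ge\frac{(1-\eps)^p}{2^pC(\Gamma)}\int_\R\frac{\d t}{|t-z|^p}=2\kappa y^{1-p},
\]
with $\kappa>0$ independent of $z$. The left-hand side is at most
$y^{-p}|\Gamma\cap J_z^b|+\frac2{p-1}(by)^{1-p}$. Choosing $b\ge1$ with
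$\frac{2}{p-1}b^{1-p}\le\kappa$, we get $|\Gamma\cap J_z^b|\ge\kappa y$, which is
(iv).

By \eqref{eq:poisson}, (iv) gives $\omega_z(\Gamma)\ge\beta/(2\pi b)$ on $L$. Since
$|\Theta|\ge\eps$ outside $L$, (ii) follows.

\subsection{When (iv) implies (i)}
Assume (iv), and that $L$ has thick shadows. Let $x$ be the center of $I_n$, and
let $W$ be the union of the $J_z^b$ with $z\in L$ and $|z-x|\le A\,d(x)$. By
\eqref{eq:alpha}, $S_A(x)\subset W\subset I_n^a$ with $a=4bA\alpha$. So
\eqref{eq:cover} gives
\[
|\Gamma\cap I_n^a|\ge\frac\beta2|S_A(x)|\ge\frac{\beta}{2A\alpha}|I_n|,
\]
which is (i).

Now assume that $L$ does not have thick shadows. For $j\ge1$ let
$A_j=j(1+2^{j+2})$, and choose $x_j$ such that $S_j=S_{A_j}(x_j)$ and $d_j=d(x_j)$
satisfy $|S_j|<d_j/A_j$. Put
\[
T_j=[x_j-jd_j,x_j+jd_j],\qquad\Gamma=\R\setminus\bigcup_{j\ge1}(T_j\setminus S_j).
\]
If $z\in L$ and $J_z$ meets $T_j\setminus S_j$, then
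$A_jd_j<|z-x_j|\le|J_z|+jd_j$, whence $|T_j|\le2^{-j-1}|J_z|$. Summing over these
$j$ gives $|J_z\setminus\Gamma|\le|J_z|/2$, so (iv) holds. On the other hand, fix
$a\ge1$. If $j\ge a\alpha$ and $x_j\in I_n$, then $I_n^a\subset T_j$, and therefore
$|\Gamma\cap I_n^a|\le|S_j|\le\alpha|I_n|/A_j$. Since $A_j\to\infty$, (i) fails.

Thus (iv) implies (i) for every $\Gamma$ exactly when $L$ has thick shadows. \qed

\section{Background on Hardy spaces and two lemmas}\label{sec:back}

We use the following standard facts \cite[Chapters I--III]{Ga}. The centered
Hardy--Littlewood maximal operator $M$ is bounded on $L^r$ for $1<r<\infty$. If
$F\in H^r$, then $|F(x+iy)|\le MF(x)$; moreover $F(x+iy)$ tends to $F(x)$ for
almost every $x$ as $y\to0$, and to $0$ as $y\to\infty$. If $g\in H^p$ and
$\ell\in H^q$, then $\int_\R g\ell=0$. Finally, by the theorem of M.~Riesz, there
is $R=R(p)\ge1$ such that every $\psi\in L^q$ can be written as
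\begin{equation}\label{eq:riesz}
\psi=h+\bar\ell,\qquad h,\ell\in H^q,\qquad\|h\|_q\le R\|\psi\|_q.
\end{equation}

\subsection{The gluing lemma}

\begin{lemma}\label{lem:glue}
Let $\Theta$ be any inner function and $0<s<1/5$. Let $w>0$ be a function on $\C_+$
such that $\ln w$ is bounded and harmonic, and $w\ge s^{-2}$ wherever
$|\Theta|<5s$. If $G=fh$ with $f\in H^p$ and $h\in H^q$, then
\[
\Re\int_\R G\,\overline\Theta\d x\le\int_\R w|G|\d x.
\]
\end{lemma}

\begin{proof}
Since $w$ is the modulus of an analytic function, the functions
\[
U_0=3s\,w|G|,\qquad U_1=|\Theta|\,w|G|-\Re\frac G\Theta
\]
are continuous and subharmonic, the first in $\C_+$ and the second where
$\Theta\ne0$. In the region $s<|\Theta|<5s$ we have $|G/\Theta|\le s\,w|G|$. Hence
$U_1\le U_0$ where $s<|\Theta|<2s$, and $U_1\ge U_0$ where $4s<|\Theta|<5s$. The
three formulas
\[
U=\begin{cases}
U_0&\text{where }|\Theta|<2s,\\
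\max(U_0,U_1)&\text{where }s<|\Theta|<5s,\\
U_1&\text{where }|\Theta|>4s
\end{cases}
\]
therefore agree on the overlaps of these open sets. They define a continuous
subharmonic function $U$ in $\C_+$.

Put $m(y)=\int_\R U(x+iy)\d x$. The function $|U(x+iy)|$ is bounded by a constant
multiple of $|G(x+iy)|$, hence of $Mf(x)\,Mh(x)\in L^1(\R)$. By dominated
convergence, $m$ is continuous and
\[
m(+\infty)=0,\qquad m(0+)=\int_\R\big(w|G|-\Re(G\overline\Theta)\big)\d x,
\]
because $|\Theta(x+iy)|\to1$ for almost every $x$ as $y\to0$. Integrating the
sub-mean value inequality for $U$ over horizontal translates shows that
$z\mapsto m(\Im z)$ is subharmonic, that is, $m$ is convex. A convex function that
tends to $0$ at $+\infty$ is nonnegative, so $m(0+)\ge0$.
\end{proof}

\subsection{A local bound}
In Theorem \ref{thm}, the next lemma is needed only for $\gamma$ close to $1$.
Estimates of this kind are well known, see \cite{VT,B} and the concentration
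inequalities of \cite{BJKS}. We give a direct proof.

\begin{lemma}\label{lem:local}
Every $f\in K^p_\Theta$ extends analytically to the discs $D(x,d(x))$, $x\in\R$.
Let $\mu_n$ be the supremum of $|f|$ over the discs $D(x,d(x)/2)$, $x\in I_n$. Then
\[
\sum_n|I_n|\,\mu_n^p\le B\|f\|_p^p,\qquad B=C(p,\eps,\alpha)\ge1.
\]
\end{lemma}

\begin{proof}
Write $f=\Theta\bar g$ on $\R$, where $g\in H^p$ and $|g|=|f|$ on $\R$. Let
$r=d(x)$. In the upper half of $D(x,r)$ we have $|\Theta|\ge\eps$, so in the lower
half we may put $f(\zeta)=\overline{g(\bar\zeta)}\big/\overline{\Theta(\bar\zeta)}$.
In both halves $|f(t+iy)|\le Mf(t)/\eps$, and the limits from above and below agree
almost everywhere on the diameter. By Morera's theorem and dominated convergence,
$f$ extends analytically to $D(x,r)$.

Let $x,x'\in I_n$ and $|\zeta-x|<r/2$. Averaging $f$ over $D(\zeta,r/2)$, and then
using $[x-r,x+r]\subset[x'-2\alpha r,x'+2\alpha r]$, we get
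\[
|f(\zeta)|\le\frac4{\pi\eps r}\int_{x-r}^{x+r}Mf(t)\d t
\le\frac{6\alpha}\eps\,M(Mf)(x').
\]
Hence $|I_n|\mu_n^p\le(6\alpha/\eps)^p\int_{I_n}\big(M(Mf)\big)^p$. It remains to
sum over $n$ and apply the maximal theorem twice.
\end{proof}

\section{Proof of the sufficient conditions in Theorem \ref{thm} and estimate of
the constants}\label{sec:suff}

\subsection{Step 1 --- (ii) implies (iii)}
If the infimum in (ii) is at least $2\delta$, with $0<\delta<1$, then
$\omega_z(\Gamma)\ge\delta$ on $L(\Theta,\delta)$. So it suffices to prove the
following quantitative form of Volberg's theorem.

\begin{proposition}\label{prop}
Let $\Theta$ be any inner function and $0<\eta<1$. If
$\omega_z(\Gamma)\ge\delta>0$ for all $z\in L(\Theta,\eta)$, then
\[
C(\Gamma)\le K^{1/\delta},\qquad\text{where}\quad K=2\,(25R/\eta^2)^p.
\]
\end{proposition}

\begin{proof}
Let $f=\Theta\bar g\in K^p_\Theta$, with $g\in H^p$ and $\|f\|_p=1$. Apply
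\eqref{eq:riesz} to $\psi=\Theta\bar f|f|^{p-2}$, which has norm $1$ in $L^q$.
Since $\int f\overline\Theta\,\bar\ell=\overline{\int g\ell}=0$, we have
\[
1=\int_\R f\,\overline\Theta\,\psi\d x=\int_\R fh\,\overline\Theta\d x,
\qquad\|h\|_q\le R.
\]
Take $s=\eta/5$ and define $w>0$ by
$(Rw(z))^p=\frac12K^{\omega_z(\Gamma)/\delta}$. Then $\ln w$ is bounded and
harmonic. On $L(\Theta,\eta)$ we have $(Rw)^p\ge K/2$, that is, $w\ge s^{-2}$.
Lemma \ref{lem:glue} and H\"older's inequality give $1\le R\|wf\|_p$. The boundary
values of $\omega_z(\Gamma)$ are almost everywhere $1$ on $\Gamma$ and $0$ off
$\Gamma$, so
\[
1\le\int_\R(Rw)^p|f|^p\d x\le\frac12+\frac12K^{1/\delta}\int_\Gamma|f|^p\d x.
\qedhere
\]
\end{proof}

\subsection{Step 2 --- (i) implies (iii)}
Let $\Gamma$ be $(\gamma,a)$--relatively dense and $z=x+iy\in L$. If $I_n$ contains
a point $t$ of $J_z$, then $|I_n|\le\alpha\,d(t)\le\alpha|t-z|\le2\alpha y$. Let
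$W$ be the union of the $I_n^a$ over these finitely many $n$. It is an interval
containing $J_z$, and $|W|\le2y+4a\alpha y\le6a\alpha y$. Applying
\eqref{eq:cover} to the interiors of the $I_n^a$, we get
$|\Gamma\cap W|\ge\gamma|W|/2$. By \eqref{eq:poisson},
\[
\omega_z(\Gamma)\ge\frac{\gamma}{12\pi\alpha a},\qquad z\in L.
\]
Proposition \ref{prop} with $\eta=\eps$ now gives
\begin{equation}\label{eq:first}
C(\Gamma)\le e^{C_1a/\gamma},\qquad C_1=12\pi\alpha\ln K.
\end{equation}
Together with Section \ref{sec:nec}, this proves all the implications in Theorem
\ref{thm}. It also proves \eqref{eq:main} for $\gamma\le1/2$.

\subsection{Step 3 --- Conclusion}
To obtain \eqref{eq:main} for all $\gamma$, put $\tau=a(1-\gamma)/\gamma$, so that
\begin{equation}\label{eq:holes}
|I_n^a\setminus\Gamma|\le\tau|I_n|,\qquad n\in\Z.
\end{equation}
By Lemma \ref{lem:local},
$\int_{\R\setminus\Gamma}|f|^p\le\tau\sum_n|I_n|\mu_n^p\le B\tau\|f\|_p^p$. If
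$B\tau\le1/2$, it follows that $C(\Gamma)\le(1-B\tau)^{-1}\le e^{2B\tau}$.

Suppose now that $B\tau>1/2$. If $a\le1+2\tau$, then $a/\gamma=a+\tau\le1+3\tau$.
If $a>1+2\tau$, then \eqref{eq:holes} shows that $\Gamma$ is also
$(\frac12,1+2\tau)$--relatively dense. In both cases \eqref{eq:first} yields
\[
C(\Gamma)\le e^{C_1(2+4\tau)}\le e^{4C_1(B+1)\tau}.
\]
This completes the proof of Theorem \ref{thm}. \qed
\bigskip

We end with the corollary. The argument is a shortened form of the scheme of
\cite{Ko,HJK}, in which Lemma \ref{lem:local} replaces the Bernstein inequalities.

\begin{proof}[Proof of Corollary \ref{cor}]
For $\gamma\ge1/2$ the claim follows from \eqref{eq:main}, so let $\gamma<1/2$. We
use \cite[Lemma 1 and its Corollary]{Ko}, which after rescaling reads as follows.
Let $Q$ be an interval, $x_0\in Q$, and let $f$ be analytic in $D(x_0,5|Q|)$ with
$|f|\le\Lambda|f(x_0)|$ there. If $E\subset Q$ and $|E|\ge\gamma|Q|$, then, with an
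absolute constant $C_0$,
\begin{equation}\label{eq:remez}
\int_Q|f|^p\d x\le(C_0/\gamma)^{1+p\log_2\Lambda}\int_E|f|^p\d x.
\end{equation}

Cut each $I_n$ into $N=\lceil10\alpha\rceil$ equal intervals, and choose one of
them, $Q_n$, with $|\Gamma\cap Q_n|\ge\gamma|Q_n|$. The set $\bigcup_nQ_n$ is
$(1/N,1)$--relatively dense. By \eqref{eq:first}, for $f\in K^p_\Theta$,
\[
\|f\|_p^p\le C_2\sum_n\int_{Q_n}|f|^p\d x,\qquad C_2=e^{C_1N}.
\]
Let $\Lambda=(2BC_2)^{1/p}$. By Lemma \ref{lem:local}, the indices with
$\sup_{Q_n}|f|\le\mu_n/\Lambda$ contribute at most $\frac12\|f\|_p^p$ to the
right-hand side. For every other index there is $x_0\in Q_n$ with
$\mu_n<\Lambda|f(x_0)|$, and \eqref{eq:remez} applies with $E=\Gamma\cap Q_n$
because $5|Q_n|\le d(x_0)/2$. Hence
$C(\Gamma)\le2C_2(C_0/\gamma)^{1+p\log_2\Lambda}$. Since $\gamma<1/2$, this is at
most $(1/\gamma)^{C(p,\eps,\alpha)}$.
\end{proof}

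\end{document}
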